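\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[$K$-theory by repeated abelianization]{$K$-theory of tame graph C*-algebras by repeated abelianization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
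A finitely separated graph $(E,C)$ gives rise to a C*-algebra $C^*(E,C)$ and to a
\emph{tame} quotient $\OO(E,C)$, in which all words in the generators are partial
isometries. Ara and Exel proved that the quotient map is bijective on $K_1$ and
split injective on $K_0$, with a cokernel which is torsion-free, and free if $E$
is finite. We give a short proof which handles both $K$-groups and all finitely
separated graphs at once, and which shows that the cokernel is always free. The
quotient map is factored into a sequence of steps, each of which abelianizes an
amalgamated free product of commutative algebras.
\end{abstract}

\maketitle

\section{Introduction}

In a \emph{separated graph} $(E,C)$, the edges arriving at each vertex of a
directed graph $E$ are divided into groups, and $C$ is the collection of these
groups. Ara and Goodearl \cite{AG} attached to it a C*-algebra $C^*(E,C)$ by
imposing the Cuntz--Krieger relations on each group separately. Nothing then
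forces the range projections of edges in different groups to commute, and a
product of generators may fail to be a partial isometry. The \emph{tame} algebra
$\OO(E,C)$ of Ara and Exel \cite{AE} is the quotient in which this defect is
removed.

Our aim is to give a short proof of the following result. The notation is
explained in Section \ref{sect:prelim}.

\begin{theorem}\label{thm:main}
Let $(E,C)$ be a finitely separated graph, and let
$\pi\colon C^*(E,C)\to\OO(E,C)$ be the quotient map.
\begin{enumerate}
\item The map $K_0(\pi)$ is split injective and its cokernel $H$ is a free abelian
group. Moreover,
$$K_0(\OO(E,C))\cong K_0(C^*(E,C))\oplus H\cong\coker(1_C-A_{(E,C)})\oplus H.$$
\item The map $K_1(\pi)$ is bijective, and
$$K_1(\OO(E,C))\cong K_1(C^*(E,C))\cong\ker(1_C-A_{(E,C)}).$$
\end{enumerate}
\end{theorem}

This is the theorem of Ara and Exel \cite[Theorem 1.1]{AE2}, with one
improvement: for infinite graphs they show only that $H$ is torsion-free. The
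formulas for $K_*(C^*(E,C))$ are due to Ara and Goodearl \cite[Theorem 5.2]{AG},
and will be reproved along the way.

The proof in \cite{AE2} begins with finite bipartite graphs, for which
$\OO(E,C)$ is a limit of C*-algebras of graphs obtained by multiresolution
\cite{AE}. It treats $K_0$ by means of pushouts of graph monoids. For $K_1$, it
evaluates a boundary map on certain partial unitaries, constructs explicit
generators, and follows them through the limit. Infinite graphs then require a
functorial reduction to the bipartite case, a new class of graph morphisms, and
compatible orderings with which to choose the complements $H$. We know of no other
proof. For finite bipartite graphs, $\OO(E,C)$ is also a partial crossed product
by a free group, so McClanahan's exact sequence \cite{McC} is available, as noted
in \cite[Section 6]{AE2}; Steinberg \cite{St} has recently given a homological
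counterpart. These results lead to the kernel and cokernel of a map between groups
of locally constant functions, which would still have to be determined and
compared with $K_*(C^*(E,C))$.

\medskip

Our proof consists of three observations. The unitization of $C^*(E,C)$ is
obtained by adjoining partial isometries $t_e$ to an amalgamated free product $P$
of commutative algebras, each of which retracts onto the amalgam. First, the
retractions show that the abelianization $P\to P^{\ab}$ is split injective on
$K_0$, while both $K_1$-groups vanish. Second, by naturality of the
Mayer--Vietoris sequence, the map remains split injective on $K_0$ and bijective
on $K_1$ after the $t_e$ are adjoined to both sides. Third, the quotient so
obtained has a presentation of the original kind, with $t_e^*$ in place of $t_e$.
The step can therefore be repeated, and the limit is the unitization of
$\OO(E,C)$. No auxiliary graph is constructed, no unitary is written down, and no
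reduction to finite or bipartite graphs is made.

Beyond textbook $K$-theory, we use Thomsen's theorem on free products amalgamated
over a finite-dimensional algebra \cite{Th}, on which \cite{AG} and \cite{AE2}
also rely. This suffices for the full statement of \cite[Theorem 1.1]{AE2}.
N\"obeling's theorem \cite{No} is invoked only for the improvement concerning
infinite graphs. We do not recover the explicit generators of $K_1$ found in
\cite[Section 6]{AE2}.

Several ideas are borrowed. Approaching $\OO(E,C)$ by killing commutators in
stages, with the edges reversed at each stage, is the method of
\cite[Section 5]{AE}; Lemma \ref{lem:reverse} is a version of it without graphs.
The retractions in Lemma \ref{lem:ab} are those used by Cuntz \cite{Cu} for free
products, and the complement they produce corresponds to the one in
\cite[Lemma 3.3]{AE2}. Proposition \ref{prop:HNN} is a variant of the known exact
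sequences for HNN extensions \cite{Ue,FG2}, and we derive it by Ueda's matrix
trick \cite{Ue}.

\medskip

\noindent{\bf Contents.} Section \ref{sect:prelim} fixes the notation and puts
Thomsen's theorem in the form we need. The first observation is proved in Section
\ref{sect:ab}, and the other two in Section \ref{sect:adjoin}. In Section
\ref{sect:graphs} we apply them to separated graphs and obtain Theorem
\ref{thm:main}.

\section{Preliminary definitions}\label{sect:prelim}

In this section we collect the definitions and the exact sequence used later.
Graphs $E=(E^0,E^1,r,s)$ may have any cardinality, and arrows are oriented as in
\cite{AE2}.

\begin{definition}[\cite{AG}]
A \emph{finitely separated graph} $(E,C)$ consists of a graph $E$ and a set
$C=\bigsqcup_{v\in E^0}C_v$, where $C_v$ is a partition of $r^{-1}(v)$ into
nonempty finite sets. Its C*-algebra $C^*(E,C)$ is the universal C*-algebra
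generated by pairwise orthogonal projections $v\in E^0$ and elements $e\in E^1$
such that $r(e)e=e=es(e)$ and, for each $v\in E^0$ and $X\in C_v$,
\begin{equation}\label{eq:CK}
e^*f=\delta_{e,f}\,s(e)\quad(e,f\in X),\qquad \sum_{e\in X}ee^*=v.
\end{equation}
The homomorphism $1_C-A_{(E,C)}\colon\Z^{(C)}\to\Z^{(E^0)}$ of free abelian groups
sends $\delta_X$ to $\delta_v-\sum_{e\in X}\delta_{s(e)}$, for $X\in C_v$.
\end{definition}

\begin{definition}[\cite{AE}]
Let $U\subseteq C^*(E,C)$ be the set of nonempty products of elements of
$E^1\cup(E^1)^*$, and let $J$ be the closed ideal generated by the commutators
$[uu^*,ww^*]$, for $u,w\in U$. The \emph{tame graph C*-algebra} is
$\OO(E,C)=C^*(E,C)/J$.
\end{definition}

Homomorphisms of C*-algebras are $*$-homomorphisms, not assumed unital, and ideals
are closed. A \emph{split embedding} is a homomorphism which has a homomorphism as
a left inverse. We write $\widetilde B$ for $B$ with a new unit adjoined, and
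$B^{\ab}$ for the quotient of $B$ by the ideal generated by all commutators. By a
\emph{commutative AF-algebra} we mean a commutative C*-algebra generated by
projections, separable or not. Its finite-dimensional subalgebras form a directed
family with dense union. Hence its $K_1$-group vanishes, and its $K_0$-group is
$C_c(Y,\Z)$, where $Y$ is the spectrum.

All amalgamated free products are full. Given embeddings $i_k\colon N\to B_k$,
$k=1,2$, let $j_k\colon B_k\to Q:=B_1*_NB_2$ be the canonical maps, and set
$$Z=\{(f_1,n,f_2)\in C_0((-1,0],B_1)\oplus N\oplus C_0([0,1),B_2):
f_k(0)=i_k(n)\}.$$
Joining the paths $j_1\circ f_1$ and $j_2\circ f_2$ defines Germain's homomorphism
$$\gamma\colon Z\longrightarrow SQ=C_0((-1,1),Q).$$

\begin{theorem}[Thomsen]\label{thm:thomsen}
If $B_1$ and $B_2$ are separable and unital, $N$ is finite-dimensional, and
$i_1,i_2$ are unital, then $K_*(\gamma)$ is an isomorphism.
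\end{theorem}

See \cite[Theorem 2.7 and its proof]{Th}. The statement is also proved in this
form in \cite[Section 4]{FG}, whenever there are conditional expectations
$B_k\to N$; these always exist if $N$ is finite-dimensional.

\begin{corollary}\label{cor:MV}
Let $i_k\colon N\to B_k$ be embeddings of a commutative AF-algebra into arbitrary
C*-algebras with $K_1(B_1)=K_1(B_2)=0$. There is an exact sequence
$$0\to K_1(Q)\to K_0(N)\xrightarrow{(i_{1*},-i_{2*})}K_0(B_1)\oplus K_0(B_2)
\xrightarrow{j_{1*}+j_{2*}}K_0(Q)\to0,$$
which is natural for homomorphisms $B_k\to B_k'$ compatible with the embeddings of
$N$.
\end{corollary}

\begin{proof}
We first check that $K_*(\gamma)$ is still an isomorphism. Adjoining units to
$N,B_1,B_2$ replaces $Q$ by $\widetilde Q$ and adds to $K_*(\gamma)$ the identity
of $K_*(S\C)$ as a direct summand. So we may assume that the $i_k$ are unital
inclusions. Consider the directed family of triples $(B_1',N',B_2')$, where
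$1\in N'\subseteq N$ is finite-dimensional and $N'\subseteq B_k'\subseteq B_k$
with $B_k'$ separable. By the universal property, $Q$ is the direct limit of the
algebras $B_1'*_{N'}B_2'$. The corresponding subalgebras $Z'\subseteq Z$ have dense
union: given $(f_1,n,f_2)$, replace $n$ by a nearby element $n'$ of some $N'$, add
$(1-|t|)(n'-n)$ to $f_k(t)$, and note that paths have separable range. Theorem
\ref{thm:thomsen} and the continuity of $K$-theory prove the claim.

Now use $\gamma$ to replace $K_i(Z)$ by $K_{1-i}(Q)$ in the six-term sequence of
the mapping cone extension $0\to SB_1\oplus SB_2\to Z\to N\to0$. Since
$K_1(N)=K_1(B_k)=0$, this gives the stated sequence. It is natural because both
the extension and $\gamma$ are natural.
\end{proof}

\section{Abelianizing an amalgamated free product}\label{sect:ab}

In this section we compare a free product of commutative algebras with its
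abelianization. This is where the group $H$ comes from.

\begin{definition}
A \emph{split free product} is the free product $P$, amalgamated over $R$, of a
nonempty family of unital split embeddings $R\subseteq F_i$ $(i\in I)$ of unital
commutative AF-algebras. We call the $F_i$ its \emph{factors}, and we denote by
$H(P)$ the cokernel of the map $K_0(P)\to K_0(P^{\ab})$.
\end{definition}

\begin{lemma}\label{lem:ab}
Let $P$ be a split free product.
\begin{enumerate}
\item[(a)] $P^{\ab}$ is a commutative AF-algebra, and each map $F_i\to P^{\ab}$ is
a split embedding.
\item[(b)] $K_1(P)=0$, and $K_0(P)$ is the direct sum of the groups $K_0(F_i)$
with their subgroups $K_0(R)$ identified.
\item[(c)] $K_0(P)\to K_0(P^{\ab})$ is split injective, so that
$K_0(P^{\ab})\cong K_0(P)\oplus H(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose retractions $\rho_i\colon F_i\to R$. Let $\rho\colon P\to R$ be the
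homomorphism equal to $\rho_j$ on each $F_j$. Let $\sigma_i\colon P\to F_i$ be the
homomorphism equal to the identity on $F_i$ and to $\rho_j$ on $F_j$ for $j\ne i$.
These maps have commutative ranges, so we may regard them as defined on $P^{\ab}$.
Since $P$ is generated by projections and $\sigma_i$ is a left inverse of
$F_i\to P^{\ab}$, we obtain (a).

Write $K_0(F_i)=K_0(R)\oplus L_i$, where $L_i=\ker\rho_{i*}$. Apply Corollary
\ref{cor:MV} to add one factor at a time, and then pass to the limit over the
finite subsets of $I$. As each $K_0(R)\to K_0(F_i)$ is injective, we find that
$K_1(P)=0$ and that the canonical map
$$\mu\colon K_0(R)\oplus\bigoplus_{i\in I}L_i\longrightarrow K_0(P)$$
is surjective. For $x\in K_0(P^{\ab})$, put
$$\nu(x)=\bigl(\rho_*x,\ (\sigma_{i*}x-\rho_*x)_{i\in I}\bigr).$$
The $i$-th entry lies in $L_i$ because $\rho_i\sigma_i=\rho$. Only finitely many
entries are nonzero, because $x$ comes from the subalgebra generated by finitely
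many factors, and $\sigma_i=\rho$ on that subalgebra for all other indices $i$.
Thus $\nu$ takes values in the domain of $\mu$.

Let $\kappa\colon K_0(P)\to K_0(P^{\ab})$ be the canonical map. The maps $\rho_*$
and $\sigma_{i*}$ all fix $K_0(R)$. On $L_j$ they all vanish, except for
$\sigma_{j*}$, which is the identity. Hence $\nu\kappa\mu=\id$. Therefore $\mu$ is
bijective, which proves (b), and $\mu\nu$ is a left inverse of $\kappa$, which
proves (c).
\end{proof}

\begin{remark}
The complement $\ker\nu\cong H(P)$ is explicit. A character of $P^{\ab}$ is a
family of characters $y_i$ of the $F_i$ with a common restriction $z$ to $R$. It
factors through $\sigma_i$ exactly when $y_j=z\rho_j$ for all $j\ne i$. Since
$\ker\nu=\bigcap_i\ker\sigma_{i*}$, we get $H(P)\cong C_c(W,\Z)$, where $W$ is the
open set of characters with $y_j\ne z\rho_j$ for at least two indices $j$. Compare
\cite[Lemma 3.3]{AE2}.
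\end{remark}

\section{Adjoining partial isometries}\label{sect:adjoin}

In this section we show that Lemma \ref{lem:ab}(c) survives the adjunction of
partial isometries, and that the resulting step can be repeated.

\begin{definition}
Let $B$ be a unital C*-algebra. For each $e$ in a set $\mathcal E$, let $N_e$ be a
unital commutative AF-algebra, and let $\alpha_e,\beta_e\colon N_e\to B$ be
homomorphisms, not necessarily unital. We denote by $B\langle\alpha,\beta\rangle$
the universal unital C*-algebra generated by a unital homomorphic image of $B$ and
elements $t_e$ $(e\in\mathcal E)$ such that
\begin{equation}\label{eq:HNN}
t_e^*t_e=\alpha_e(1),\qquad t_e\,\alpha_e(x)\,t_e^*=\beta_e(x)\quad(x\in N_e).
\end{equation}
\end{definition}

These relations imply that $t_e$ is a partial isometry with $t_et_e^*=\beta_e(1)$
and $t_e^*\beta_e(x)t_e=\alpha_e(x)$. Consequently
\begin{equation}\label{eq:flip}
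B\langle\alpha,\beta\rangle=B\langle\beta,\alpha\rangle,\qquad
\text{with $t_e$ replaced by $t_e^*$.}
\end{equation}
A unital homomorphism $B\to B'$ induces a homomorphism
$B\langle\alpha,\beta\rangle\to B'\langle\alpha,\beta\rangle$ with
$t_e\mapsto t_e$. Here we keep the names $\alpha_e,\beta_e$ for the composite maps
into $B'$.

\begin{proposition}\label{prop:HNN}
Suppose that $K_1(B)=0$ and that all $\alpha_e,\beta_e$ are injective. Then, for
$A=B\langle\alpha,\beta\rangle$, there is an exact sequence
$$0\to K_1(A)\to\bigoplus_{e\in\mathcal E}K_0(N_e)
\xrightarrow{\alpha_*-\beta_*}K_0(B)\to K_0(A)\to0.$$
It is natural for unital homomorphisms $B\to B'$ such that the same hypotheses
hold for $B'$.
\end{proposition}

\begin{proof}
Let $\KK$ be the algebra of compact operators on the Hilbert space with a basis
indexed by a symbol $o$ and two symbols $e_1,e_2$ for each $e\in\mathcal E$.
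Denote its matrix units by $m_{\lambda\mu}$. Let $M$ be the $c_0$-direct sum of
the algebras $M_2(N_e)$, and let $N\subseteq M$ be the diagonal subalgebra. Embed
$N$ in $\KK\otimes B$ by
$$\diag(x,y)\longmapsto
m_{e_1e_1}\otimes\alpha_e(x)+m_{e_2e_2}\otimes\beta_e(y)\qquad(x,y\in N_e).$$
We claim that $Q:=(\KK\otimes B)*_NM$ is isomorphic to $\KK\otimes A$, naturally
in $B$.

The algebra $M$ is universally generated by $N$ and the elements
$w_e=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)\in M_2(N_e)$,
subject to $w_e^*w_e=\diag(1,0)$ and $w_e\diag(x,0)w_e^*=\diag(0,x)$ for
$x\in N_e$. So $Q$ is universally generated by $\KK\otimes B$ and the $w_e$,
subject to
$$w_e^*w_e=m_{e_1e_1}\otimes\alpha_e(1),\qquad
w_e\bigl(m_{e_1e_1}\otimes\alpha_e(x)\bigr)w_e^*=m_{e_2e_2}\otimes\beta_e(x).$$
Hence the canonical map $\KK\otimes B\to\KK\otimes A$ extends to
$\Phi\colon Q\to\KK\otimes A$, with $\Phi(w_e)=m_{e_2e_1}\otimes t_e$. Conversely,
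abbreviate $m_{\lambda\mu}\otimes1\in Q$ to $m_{\lambda\mu}$, and note that
$w_e=m_{e_2e_2}w_em_{e_1e_1}$. The assignments
$$b\mapsto m_{oo}\otimes b,\qquad t_e\mapsto m_{oe_2}w_em_{e_1o}$$
respect \eqref{eq:HNN}, so they define a unital homomorphism
$\psi\colon A\to m_{oo}Qm_{oo}$. The homomorphism
$m_{\lambda\mu}\otimes a\mapsto m_{\lambda o}\psi(a)m_{o\mu}$ is inverse to
$\Phi$, as one sees on generators. This proves the claim.

Put $G=\bigoplus_eK_0(N_e)$. Corollary \ref{cor:MV} now identifies $K_1(A)$ and
$K_0(A)$, naturally in $B$, with the kernel and cokernel of
$$G\oplus G\to K_0(B)\oplus G,\qquad(x,y)\mapsto(\alpha_*x+\beta_*y,\,-x-y).$$
The kernel consists of the pairs $(x,-x)$ with $x\in\ker(\alpha_*-\beta_*)$. The
group $K_0(B)$ maps onto the cokernel, with kernel $\im(\alpha_*-\beta_*)$.
\end{proof}

\begin{definition}
A presentation $P\langle\alpha,\beta\rangle$ is \emph{admissible} if $P$ is a
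split free product with a distinguished factor $D$ such that, for every
$e\in\mathcal E$:
\begin{enumerate}
\item $N_e=q_eD$ for a projection $q_e\in D$, and $\alpha_e$ is the inclusion;
\item $\beta_e$ is a split embedding of $N_e$ into one of the factors of $P$.
\end{enumerate}
\end{definition}

\begin{corollary}\label{cor:step}
For an admissible presentation, the quotient map
$P\langle\alpha,\beta\rangle\to P^{\ab}\langle\alpha,\beta\rangle$ is bijective on
$K_1$, and split injective on $K_0$ with cokernel $H(P)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:ab}, Proposition \ref{prop:HNN} applies to both $P$ and
$P^{\ab}$, and $K_0(P^{\ab})=K_0(P)\oplus H(P)$. If $d$ is the map
$\alpha_*-\beta_*$ for $P$, then the corresponding map for $P^{\ab}$ is $(d,0)$.
Its kernel is $\ker d$ and its cokernel is $(\coker d)\oplus H(P)$. The result
follows by naturality.
\end{proof}

The next lemma allows us to iterate. Its content is that the algebras
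$t_e^*P^{\ab}t_e$ may be added to the base as new free factors without changing
the algebra presented.

\begin{lemma}\label{lem:reverse}
Let $P\langle\alpha,\beta\rangle$ be admissible, and put $D'=P^{\ab}$. Then
$D'\langle\alpha,\beta\rangle$ has an admissible presentation
$P'\langle\alpha',\beta'\rangle$ with generators $t_e'=t_e^*$, in which the image
of $P'$ is generated by the images of $D'$ and of the algebras $t_e^*D't_e$.

If $\mathcal E$ is finite and $P$ has finitely many factors, all
finite-dimensional, then the same holds for $P'$.
\end{lemma}

\begin{proof}
Put $p_e=\beta_e(q_e)\in D'$. By Lemma \ref{lem:ab}(a), both $D\subseteq D'$ and
$\beta_e\colon q_eD\to p_eD'$ are split embeddings. Therefore
$$\id\oplus\beta_e\colon\ D=(1-q_e)D\oplus q_eD\ \longrightarrow\
F_e':=(1-q_e)D\oplus p_eD'$$
is a unital split embedding. Let $P'$ be the free product over $D$ of the
distinguished factor $D'$ and all the $F_e'$. Set $N_e'=p_eD'$, let $\alpha_e'$ be
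its inclusion in $D'$, and let $\beta_e'$ be its inclusion as the second summand
of $F_e'$. This presentation is admissible. The finiteness assertion holds because
finitely many commuting projections generate a finite-dimensional algebra.

To identify $P'\langle\alpha',\beta'\rangle$, let $T$ be a unital C*-algebra. A
unital homomorphism $P'\to T$ amounts to a unital homomorphism $j\colon D'\to T$
together with homomorphisms $j_e\colon p_eD'\to T$ satisfying
\begin{equation}\label{eq:amalgam}
j_e(\beta_e(x))=j(x)\qquad(x\in q_eD).
\end{equation}
Indeed, the first summand of $F_e'$ must be mapped by $j$, and its image is
automatically orthogonal to that of $j_e$, since $j_e(p_e)=j(q_e)$. An extension
to $P'\langle\alpha',\beta'\rangle$ amounts to elements $z_e\in T$ with
\begin{equation}\label{eq:eliminate}
z_e^*z_e=j(p_e),\qquad j_e(y)=z_e\,j(y)\,z_e^*\quad(y\in p_eD').
\end{equation}
Given the first equation in \eqref{eq:eliminate}, the second always defines a
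homomorphism $j_e$. So the $j_e$ can be eliminated, and we are left with $j$ and
the $z_e$, subject only to
$$z_e^*z_e=j(p_e),\qquad z_e\,j(\beta_e(x))\,z_e^*=j(x)\quad(x\in q_eD).$$
These are the defining relations of $D'\langle\beta,\alpha\rangle$. By
\eqref{eq:flip}, we get
$P'\langle\alpha',\beta'\rangle=D'\langle\alpha,\beta\rangle$ with $t_e'=t_e^*$.
The description of the image of $P'$ follows from \eqref{eq:eliminate}, since
$t_e^*p_e=t_e^*$.
\end{proof}

\section{Finitely separated graphs}\label{sect:graphs}

In this section we prove Theorem \ref{thm:main}. Fix a finitely separated graph
$(E,C)$, and let $A_0$ be $C^*(E,C)$ with a new unit adjoined.

\begin{construction}\label{cons:tower}
(a) Let $R$ be $c_0(E^0)$ with a new unit adjoined. For $X\in C_v$, embed
$R=(1-v)R\oplus\C v$ in
$$F_X=(1-v)R\oplus\C^X$$
by the identity on the first summand and the unital map on the second. Evaluation
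at any edge of $X$ splits this embedding. Let $P_0$ be the free product over $R$
of all the $F_X$ and the distinguished factor $R$ itself. Write $p_e$ $(e\in X)$
for the minimal projections of $\C^X$. Then $P_0$ is the universal unital
C*-algebra generated by orthogonal projections $v\in E^0$ and, for each
$X\in C_v$, orthogonal projections $p_e$ $(e\in X)$ with sum $v$.

For $e\in\mathcal E:=E^1$, put $q_e=s(e)$ and $N_e=q_eR=\C s(e)$. Let $\alpha_e$
be the inclusion, and let $\beta_e(s(e))=p_e$. Evaluation at $e$ splits $\beta_e$,
so $P_0\langle\alpha,\beta\rangle$ is admissible. The relations \eqref{eq:HNN} say
that $t_e^*t_e=s(e)$ and $t_et_e^*=p_e$. After eliminating the $p_e$, we obtain
precisely the relations of $C^*(E,C)$ for the elements $t_e$. Thus
$$A_0=P_0\langle\alpha,\beta\rangle,\qquad t_e=e.$$

(b) Starting from $(\alpha^0,\beta^0)=(\alpha,\beta)$ and applying Lemma
\ref{lem:reverse} repeatedly, we obtain admissible presentations
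$A_n=P_n\langle\alpha^n,\beta^n\rangle$ and quotient maps
$$A_n\longrightarrow A_{n+1}:=P_n^{\ab}\langle\alpha^n,\beta^n\rangle
\qquad(n\ge0).$$
The generator $t_e$ in the presentation $P_n\langle\alpha^n,\beta^n\rangle$ is the
image of $e$ if $n$ is even, and of $e^*$ if $n$ is odd.
\end{construction}

\begin{lemma}\label{lem:limit}
The canonical map $A_0\to\varinjlim A_n$ is surjective with kernel $J$. It is
therefore the unitization $\widetilde\pi$ of $\pi$.
\end{lemma}

\begin{proof}
Let $\mathcal P_0\subseteq A_0$ be the C*-algebra generated by $1$, the vertices
and the projections $ee^*$. Let $\mathcal P_{n+1}$ be generated by $\mathcal P_n$
and all $t\mathcal P_nt^*$, where $t$ runs over $(E^1)^*$ if $n$ is even, and over
$E^1$ if $n$ is odd. By Lemma \ref{lem:reverse} and induction, $\mathcal P_n$ and
$P_n$ have the same image in $A_n$. By the universal property, $A_{n+1}$ is
obtained from $A_n$ by making this image commutative. Hence
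$\varinjlim A_n=A_0/J'$, where $J'$ is the ideal generated by the commutators of
elements of the increasing union $\bigcup_n\mathcal P_n$.

This union contains $1$ and is invariant under $x\mapsto txt^*$ for every
$t\in E^1\cup(E^1)^*$. So it contains $uu^*$ for all $u\in U$, and $J\subseteq J'$.

Conversely, let $\mathcal D\subseteq A_0/J$ be the C*-algebra generated by $1$,
the vertices and the elements $uu^*$ $(u\in U)$. It is commutative, by the
definition of $J$ and because $vu\in\{0,u\}$ for $v\in E^0$ and $u\in U$. Each
$t\in E^1\cup(E^1)^*$ is a partial isometry with $t^*t\in\mathcal D$, so
$$(txt^*)(tyt^*)=tt^*t\,xy\,t^*=t\,xy\,t^*\qquad(x,y\in\mathcal D).$$
Thus $x\mapsto txt^*$ is a homomorphism on $\mathcal D$. It sends each generator
to a generator or to $0$, so $t\mathcal Dt^*\subseteq\mathcal D$. By induction,
the image of every $\mathcal P_n$ lies in $\mathcal D$, and therefore
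$J'\subseteq J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:step}, each map $A_n\to A_{n+1}$ is bijective on $K_1$, and
on $K_0$ it is the inclusion of the first summand in
$$K_0(A_{n+1})\cong K_0(A_n)\oplus H(P_n).$$
Lemma \ref{lem:limit} and continuity show that $K_1(\widetilde\pi)$ is bijective,
and that $K_0(\widetilde\pi)$ is split injective with cokernel
$$H\cong\bigoplus_{n\ge0}H(P_n).$$
Since $K_*(\widetilde\pi)=K_*(\pi)\oplus\id_{K_*(\C)}$, the same holds for $\pi$.

By Lemma \ref{lem:ab}(c), $H(P_n)$ embeds in $K_0(P_n^{\ab})=C(Y_n,\Z)$, where
$Y_n$ is the compact spectrum of $P_n^{\ab}$. So $H$ is torsion-free. If $E$ is
finite, then every $Y_n$ is finite by the last part of Lemma \ref{lem:reverse},
and $H$ is free. For arbitrary $E$, we use N\"obeling's theorem \cite{No} that the
bounded integer-valued functions on any set form a free abelian group. Subgroups
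of free abelian groups are free, so each $H(P_n)$ is free, and hence so is $H$.

It remains to compute $K_*(C^*(E,C))$. Set
$L=\Z\oplus\Z^{(E^0)}\oplus\Z^{(E^1)}$, and define $a\colon\Z^{(C)}\to L$ and
$b\colon\Z^{(E^1)}\to L$ by
$$a(\delta_X)=\delta_v-\sum_{e\in X}\delta_e\quad(X\in C_v),\qquad
b(\delta_e)=\delta_{s(e)}-\delta_e.$$
Both maps are injective, as their $\Z^{(E^1)}$-components show. By Lemma
\ref{lem:ab}(b), we have $K_0(P_0)=L/\im a$, with the basis of $L$ mapping to the
classes $[1]$, $[v]$ and $[p_e]$. The map $\alpha_*-\beta_*$ is induced by $b$, so
Proposition \ref{prop:HNN} gives
$$K_1(A_0)\cong\im a\cap\im b,\qquad K_0(A_0)\cong L/(\im a+\im b).$$
Sending $\delta_e$ to $\delta_{s(e)}$ identifies $L/\im b$ with
$\Z\oplus\Z^{(E^0)}$, and turns $a$ into $(0,\,1_C-A_{(E,C)})$. Hence
$$K_1(A_0)\cong\ker(1_C-A_{(E,C)}),\qquad
K_0(A_0)\cong\Z[1]\oplus\coker(1_C-A_{(E,C)}).$$
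Finally, $K_1(C^*(E,C))=K_1(A_0)$ and $K_0(C^*(E,C))\cong K_0(A_0)/\Z[1]$, which
completes the proof.
\end{proof}

\end{document}
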